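\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{req}{Remark}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\bH{{\mathbf H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Multifractal Enhancement of the BCS Critical Temperature\\ in Fibonacci Quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feigel'man, Ioffe, Kravtsov and Yuzbashyan predicted that multifractal eigenfunctions make the BCS critical temperature $T_c$ a power of the attraction $g$, in place of the usual $e^{-c/g}$. We prove this for the Fibonacci Hamiltonian, at every coupling and every chemical potential in the spectrum, and we determine $T_c$ up to a constant factor. At almost every filling $T_c=g^{1/(1-\delta D)+o(1)}$, where $\delta$ is the dimension of the density of states and $D\in(0,1)$ is the correlation dimension of the eigenfunctions. For the half-filled hopping chain the exponent is given in closed form. In every dimension $d\ge2$ we exhibit quasicrystals with absolutely continuous density of states for which a uniform pairing field gives an exponentially small critical temperature, while $T_c$ is at least a power of $g$.
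\end{abstract}

\section{Introduction}

Consider electrons on a lattice, with one-body Hamiltonian $H$ and chemical potential $\mu$, which attract each other on site with strength $g$. In the theory of Bardeen, Cooper and Schrieffer they form pairs below a critical temperature $T_c(g)$. In a metal with density of states $\rho$ at $\mu$, this temperature behaves like $e^{-1/(g\rho)}$ for small $g$. Anderson \cite{And} argued that the same law holds in a non-periodic medium, provided the pairing field is uniform in space. Under this assumption only the density of states matters.

Feigel'man, Ioffe, Kravtsov and Yuzbashyan \cite{FIKY} (see also \cite{FIKC}) predicted that this picture breaks down when the eigenfunctions near $\mu$ are multifractal. They found $T_c\sim g^{1/\gamma}$ with $\gamma=1-D_2/d$, where $D_2$ is the correlation dimension of the eigenfunctions and $d$ the dimension of space. Their derivation rests on scaling and self-averaging hypotheses, and its conclusion has been disputed \cite{Sus}.

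Quasiperiodic operators are a natural test, because they can have critical eigenfunctions throughout the spectrum. A power law was obtained by scaling arguments and numerically for Aubry--Andr\'e chains \cite{FCL,OGRCA}. Sun, \v{C}ade\v{z}, Yurkevich and Andreanov \cite{SCYA} studied the Fibonacci chain numerically. They observed an enhancement of $T_c$, but also that the averaging hypotheses are not justified in this model. For recent work on two-dimensional quasicrystals see \cite{PJL}.

On the mathematical side, $T_c$ is well understood for translation-invariant systems, where it is exponentially small \cite{HHSS,FHNS}. Weak external fields are treated in \cite{FHSS}, and general upper bounds are discussed in \cite{Roos}. We know of no operator for which the multifractal power law has been proved.

The purpose of this paper is to prove it for the Fibonacci Hamiltonian, with the exact exponent. We work with the nonlinear mean-field functional and make no averaging assumption. The density of states of this model is singular, which by itself can raise $T_c$. We separate the two effects in two ways. In one dimension, $T_c$ exceeds the prediction of the uniform ansatz by a power. In higher dimensions, the power law persists in a regime where the density of states is absolutely continuous.

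The proof matches each temperature with a level of the Fibonacci hierarchy. The correspondence between energy and length scales through norms of solutions comes from \cite{JL,KKL}. The use of bounded traces to control solutions on Fibonacci blocks goes back to \cite{IT,DKL}. We combine these ideas with a choice of basis at each level in which all solutions have comparable $\ell^p$ norms. This yields a sharp Sobolev inequality at each scale, together with test functions that saturate it.

Section 2 contains the model and the results, and Section 3 the proof of the main theorem. We compute the exponent at almost every filling in Section 4, give an explicit example in Section 5, and treat higher dimensions in Section 6.

\section{Model and Statements}

Define words by $W_{-1}=B$, $W_0=A$, $W_{k+1}=W_kW_{k-1}$, and let $q_k$ be the length of $W_k$. Fix a sequence $w\in\{A,B\}^\Z$ all of whose finite subwords occur in some $W_k$. On $\ell^2(\Z)$ we consider
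$$
(H\psi)(n)=a_n\psi(n+1)+a_{n-1}\psi(n-1)+b_n\psi(n)
$$
in the two standard cases.
\begin{itemize}
\item The \emph{diagonal model}: $a_n=1$, and $b_n=\lambda>0$ if $w_n=A$, $b_n=0$ if $w_n=B$.
\item The \emph{off-diagonal model}: $b_n=0$, and $a_n=1$ if $w_n=A$, $a_n=t$ if $w_n=B$, where $t>0$, $t\ne1$.
\end{itemize}
We write $\Sigma$ for the spectrum and $\nu$ for the density of states measure, which has no atoms. Neither depends on $w$. The letters $c,C,\varepsilon$ denote positive constants that depend only on $\lambda$ or $t$, unless we say otherwise, and $\asymp$ means equality up to such factors.

We recall the mean-field functional. Let $H$ be any bounded real symmetric operator on $\ell^2(\Z^d)$ and $h=H-\mu$. For a finitely supported pairing field $\Delta:\Z^d\to\mathbb C$, viewed as a multiplication operator, put
$$
\bH_\Delta=\begin{pmatrix}h&\Delta\\ \bar\Delta&-h\end{pmatrix},\qquad
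\mathcal F_T(\Delta)=\frac{\|\Delta\|_2^2}{g}-T\tr\Big[\log\cosh\frac{\bH_\Delta}{2T}-\log\cosh\frac{\bH_0}{2T}\Big].
$$
This is the free energy relative to the normal state $\Delta=0$. Its Euler--Lagrange equation is the Bogoliubov--de Gennes gap equation.

\begin{definition}
The normal state is \emph{unstable} at temperature $T>0$ if $\mathcal F_T(\Delta)<0$ for some finitely supported $\Delta$, and \emph{stable} otherwise. The critical temperature $T_c=T_c(g)$ is the supremum of the temperatures at which it is unstable.
\end{definition}

We compare $T_c$ with the temperature $T_u$ given by the uniform ansatz. It is the solution of
$$
g\chi(T_u)=1,\qquad \chi(T)=\int\frac{\tanh((E-\mu)/2T)}{2(E-\mu)}\,d\nu(E),
$$
with $T_u=0$ if there is none.

For $\mu\in\Sigma$, let $\psi$ be any non-zero real solution of $H\psi=\mu\psi$. The thermal length and the inverse participation ratio are
$$
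L(T)=\Big\lceil\frac1{\nu([\mu-T,\mu+T])}\Big\rceil,\qquad
I(L)=\frac{\sum_{n=1}^L\psi(n)^4}{\big(\sum_{n=1}^L\psi(n)^2\big)^2}.
$$
Our main result is the following.

\begin{Th}\label{main}
In both models, for every $\mu\in\Sigma$ and all sufficiently small $g$,
$$
T_c\asymp g\,I\big(L(T_c)\big),
$$
and the normal state is unstable for all $T\le cT_c$. Moreover
$$
g^{C}\le T_c\le g^{1+c}\qquad\text{and}\qquad T_u\le T_c^{\,1+c}.
$$
All constants are independent of $\mu$, $\psi$ and $w$.
\end{Th}

\begin{req}
The instability that we exhibit is linear, and it can be placed in any interval of length $CL(T)$. So the same estimates hold for the critical temperature of the linearized gap equation. All our results concern the mean-field functional above, without Hartree term. They say nothing about long-range order in the many-body model.
\end{req}

The exponent does not depend on $\mu$ outside a $\nu$-null set, that is, outside a Lebesgue null set of fillings $\nu((-\infty,\mu])$. Let $\delta=\delta(\lambda)\in(0,1)$ be the dimension of $\nu$.

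\begin{Th}\label{typical}
In the diagonal model, for every $\lambda>0$ there is $D=D(\lambda)\in(0,1)$ such that, for $\nu$-almost every $\mu$, we have $I(L)=L^{-D+o(1)}$ as $L\to\infty$, and
$$
T_c=g^{\frac1{1-\delta D}+o(1)},\qquad T_u=g^{\frac1{1-\delta}+o(1)}\qquad(g\to0).
$$
\end{Th}

Setting $\delta=1$ in this formula gives the exponent of \cite{FIKY}. At half filling of the off-diagonal model everything is explicit.

\begin{Th}\label{explicit}
In the off-diagonal model with $\mu=0$, we have $T_c\asymp g^{1/\gamma}$ and $T_u\asymp g^{1/\gamma_u}$ for small $g$, where
$$
\gamma=\frac{\arsinh\big(\frac12(t^2+t^{-2})^2\big)}{\arsinh\big(\frac12(t+t^{-1})^2\big)}-1,\qquad
\gamma_u=1-\frac{\arsinh2}{\arsinh\big(\frac12(t+t^{-1})^2\big)}.
$$
\end{Th}

For $t=2$ the exponents are $1/\gamma\approx1.79$ and $1/\gamma_u\approx4.49$.

Finally, let $d\ge2$ and $s\in(0,\infty)^d$. On $\ell^2(\Z^d)$ consider the separable quasicrystal $H_s=\sum_js_jH^{(j)}$, where $H^{(j)}$ is the diagonal model acting in the $j$-th variable. Its density of states $\nu_s$ is the image of $\nu^{\otimes d}$ under $E\mapsto s\cdot E$. We define $T_c$ and $T_u$ with $H_s$ and $\nu_s$, and we put $\gamma_d=1-d\delta D$.

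\begin{Th}\label{higher}
\begin{enumerate}
\item[(i)] If $\gamma_d>0$, then for every $s$ and $\nu_s$-almost every $\mu$,
$$g^{1/\gamma_d+o(1)}\le T_c\le20g.$$
\item[(ii)] If $\dim_H\Sigma\le2/(3d)$, which holds for all large $\lambda$, then $T_c=g^{1/\gamma_d+o(1)}$ for almost every $s$ and $\nu_s$-almost every $\mu$.
\item[(iii)] There is a non-empty open interval of couplings $\lambda$ on which $\gamma_d>0$ and $d\delta>1$. For such $\lambda$ and almost every $s$, the measure $\nu_s$ has a density $\rho_s$, and for $\nu_s$-almost every $\mu$,
$$
T_u=\exp\Big(-\frac{1+o(1)}{g\rho_s(\mu)}\Big)\qquad\text{whereas}\qquad T_c\ge g^{1/\gamma_d+o(1)}.
$$
\end{enumerate}
\end{Th}

We do not determine the exact exponent in the regime (iii).

\section{Proof of Theorem \ref{main}}

We first connect stability with one-body quantities, in any dimension. For an orthogonal projection $\Pi$ with real matrix, put
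$$
\iota(\Pi)=\sup_{\|\Delta\|_2=1}\|\Pi\Delta\Pi\|_{HS}\le1 .
$$
Thus $\iota(\Pi)^2$ is the norm of the matrix with entries $\Pi(x,y)^2$. Let $\Pi_\eta=1_{[-\eta,\eta]}(h)$.

\begin{Prop}\label{criterion}
\begin{enumerate}
\item[(i)] Let $\phi$ be a real, finitely supported unit vector with $\|h\phi\|\le RT$. If $\pi^2g\|\phi\|_4^4>(R^2+\pi^2)^2\,T$, the normal state is unstable.
\item[(ii)] If $g\sum_{i\ge0}(2^iT)^{-1}\iota(\Pi_{2^iT})^2\le1/10$, the normal state is stable. In particular $T_c\le20g$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\theta(u)=\tanh(u/2T)$ and $V=\bH_\Delta-\bH_0$, which has finite rank. Then $\mathcal F_T(\Delta)=\|\Delta\|_2^2/g-\Omega(\Delta)$, with
\begin{equation}\label{omega}
\Omega(\Delta)=\frac12\int_0^1\tr\big(V\theta(\bH_0+rV)\big)\,dr .
\end{equation}

(i) Put $\omega_n=(2n+1)\pi T$. We insert the symmetric series $\theta(u)=2T\sum_{n\in\Z}(u-i\omega_n)^{-1}$ in (\ref{omega}) and expand the resolvents. This gives the usual Hessian: as $r\to0$,
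$$
\Omega(r\Delta)=r^2\langle\Delta,K\Delta\rangle+o(r^2),\qquad K(x,y)=T\sum_{n\in\Z}\big|(h-i\omega_n)^{-1}(x,y)\big|^2 .
$$
Take $\Delta=\phi^2$, $\eta=\pi T$ and $G=(h-i\eta)^{-1}$. Keeping the term $n=0$ and testing the operator $|\phi|G|\phi|$ on the vector $\phi|\phi|$, we get
$$
\langle\Delta,K\Delta\rangle\ge T\,\big\||\phi|G|\phi|\big\|_{HS}^2\ge T\,\frac{|\langle\phi^3,G\phi^3\rangle|^2}{\|\phi\|_4^8}.
$$
By the Cauchy--Schwarz inequality,
$$
\operatorname{Im}\langle\phi^3,G\phi^3\rangle=\eta\langle\phi^3,(h^2+\eta^2)^{-1}\phi^3\rangle\ge\frac{\eta\|\phi\|_4^8}{\|h\phi\|^2+\eta^2}.
$$
Since $\|\Delta\|_2^2=\|\phi\|_4^4$, the hypothesis gives $\langle\Delta,K\Delta\rangle>\|\Delta\|_2^2/g$.

(ii) The argument is a variant of the Klein inequality used in \cite[Lemma 1]{FHSS}. For $e\ne e'$ we have
\begin{equation}\label{scalar}
0\le\frac{\theta(e)-\theta(e')}{e-e'}\le\frac5{T+|e'|}.
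\end{equation}
Indeed, the quotient is at most $1/(2T)$. It is also at most $4/|e'|$: this is clear if $|e-e'|\ge|e'|/2$, and otherwise it follows from $\theta'(u)\le1/|u|$.

Restrict $h$ to a finite box and let $Y=\theta(\bH_0+rV)-\theta(\bH_0)$. Let $|e\rangle$ and $|e'\rangle$ run over eigenbases of $\bH_0+rV$ and $\bH_0$. By (\ref{scalar}),
\begin{align*}
r\tr(VY)&=\sum_{e,e'}(e-e')(\theta(e)-\theta(e'))|\langle e|e'\rangle|^2
\ge\frac15\tr\big((T+|\bH_0|)Y^2\big)\\
&=\frac1{10}\sum_{e',e''}(2T+|e'|+|e''|)\,|Y_{e'e''}|^2,
\end{align*}
where the last sum is taken in the eigenbasis of $\bH_0$. Cauchy--Schwarz in this basis then gives
$$
\tr(VY)\le10\,r\sum_{e',e''}\frac{|V_{e'e''}|^2}{2T+|e'|+|e''|}.
$$
As $\tr(V\theta(\bH_0))=0$, we obtain from (\ref{omega})
$$
\Omega(\Delta)\le5\big\langle\Delta,(2T+|h|\otimes1+1\otimes|h|)^{-1}\Delta\big\rangle,
$$
where $\Delta$ is regarded as a vector of $\ell^2\otimes\ell^2$ supported on the diagonal. Both sides involve finitely many matrix elements of continuous functions of bounded operators. By strong convergence, the inequality persists in infinite volume. Finally,
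$$
(2T+|h|\otimes1+1\otimes|h|)^{-1}\le\sum_{i\ge0}\frac2{2^iT}\,\Pi_{2^iT}\otimes\Pi_{2^iT},
$$
and $\langle\Delta,(\Pi\otimes\Pi)\Delta\rangle=\|\Pi\Delta\Pi\|_{HS}^2$.
\end{proof}

We now return to $d=1$ and fix $\mu\in\Sigma$. For a sequence $\phi$, put $\Phi(n)=(\phi(n),a_{n-1}\phi(n-1))^\top$. The equation $h\phi=f$ reads
\begin{equation}\label{transfer}
\Phi(n+1)=M(w_n)\Phi(n)+\frac{f(n)}{a_n}\binom10,\qquad
M(w_n)=\frac1{a_n}\begin{pmatrix}\mu-b_n&-1\\a_n^2&0\end{pmatrix}.
\end{equation}
For a word $u=u_1\dots u_n$ let $M(u)=M(u_n)\cdots M(u_1)$. The matrices $M_k=M(W_k)$ satisfy $M_{k+1}=M_{k-1}M_k$. We recall the following fact, from \cite{Suto} for the diagonal model and \cite{DGoff} for the off-diagonal one.

\begin{Prop}\label{traces}
A real number $\mu$ lies in $\Sigma$ if and only if the sequence $\tr M_k$ is bounded. In that case $|\tr M_k|\le C$ for all $k$.
\end{Prop}

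The recursion shows that the commutator $M_{k-1}M_kM_{k-1}^{-1}M_k^{-1}$ is replaced by its inverse when $k$ increases by one. Its trace is $2+\lambda^2$, respectively $t^2+t^{-2}$. So its eigenvalues are $\kappa^{\pm1}$ for a fixed $\kappa>1$.

\begin{definition}
A pair $(U,V)$ in $SL(2,\R)$ is \emph{balanced} if $VUV^{-1}U^{-1}$ is diagonal with entries $\kappa^{\pm1}$, and $U_{12}^2+V_{12}^2=U_{21}^2+V_{21}^2$.
\end{definition}

A pair with such a commutator has no common eigenvector. In particular neither of these two sums vanishes, and a unique conjugation by $\diag(\rho,\rho^{-1})$, $\rho>0$, makes them equal.

\begin{Lem}\label{frames}
There are a compact set $\mathcal P$ of balanced pairs, independent of $\mu$, and matrices $Z_k\in SL(2,\R)$ such that, for all $k\ge0$,
$$
(Z_k^{-1}M_kZ_k,\;Z_k^{-1}M_{k-1}Z_k)\in\mathcal P,\qquad\|Z_0\|\le C,\qquad\|Z_k^{-1}Z_{k+1}\|\le C .
$$
\end{Lem}

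\begin{proof}
Diagonalize the commutator by a matrix $Z\in SL(2,\R)$ of bounded norm. Let $Z_k=Z\diag(\rho_k,\rho_k^{-1})$, where $\rho_k>0$ balances the $k$-th pair. Let $\mathcal P$ be the set of balanced pairs for which $\tr U$, $\tr V$ and $\tr UV$ obey the bound of Proposition \ref{traces}.

To see that $\mathcal P$ is compact, write $J=VUV^{-1}U^{-1}$. Then
$$
\tr JU=\tr U,\qquad\tr J^{-1}V=\tr V,\qquad\tr JUV=\tr UV .
$$
Since $\kappa\ne1$, these relations bound the diagonal entries of $U$, $V$ and $UV$. This bounds $U_{12}U_{21}$, $V_{12}V_{21}$, $U_{12}V_{21}$ and $U_{21}V_{12}$, and hence the product of the two sums in the definition. The sums are equal, so all entries are bounded.

In the basis $Z_k$, the pair $(M_{k+1},M_k)$ equals $(VU,U)$ with $(U,V)\in\mathcal P$. By compactness its two sums are bounded above and below. Hence $\rho_{k+1}\asymp\rho_k$. In the same way $\rho_0\asymp1$.
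\end{proof}

For $k\ge0$ the words $W_k$ are prefixes of one infinite word $W_\infty$. For each $k$, the sequences $w$ and $W_\infty$ and all longer words $W_{k'}$ are concatenations of copies of $W_k$ and $W_{k-1}$ (see \cite{DL}). We call these copies \emph{$k$-blocks}, and the copies of $W_k$ \emph{long}. Every $(k+1)$-block begins with a long $k$-block.

Let $\ell_n$ be the first row of $M(u)$, where $u$ consists of the first $n-1$ letters of $W_\infty$. A solution of $h\psi=0$ with data $\Psi$ at the first site of a $k$-block, $k\ge1$, takes the value $\ell_n\Psi$ at its $n$-th site. We define
$$
S_k(p)=\sum_{n=1}^{q_k}|\ell_nZ_k|^p\quad(p=2,4),\qquad\eta_k=\frac1{S_k(2)},\qquad I_k=\frac{S_k(4)}{S_k(2)^2}.
$$
The next lemma says that no solution is small on a block.

\begin{Lem}\label{elliptic}
We have $S_{k+1}(p)\asymp S_k(p)$. If $k\ge4$ and $\psi$ is a solution with data $Z_kv$ at the first site of a $k$-block $\beta$, then
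$$
\sum_{x\in\beta}|\psi(x)|^p\asymp S_k(p)|v|^p .
$$
\end{Lem}

\begin{proof}
Splitting $W_{k+1}=W_kW_{k-1}$ gives
$$
S_{k+1}(p)=\sum_{n\le q_k}|\ell_nZ_{k+1}|^p+\sum_{n\le q_{k-1}}|\ell_nM_kZ_{k+1}|^p .
$$
The first claim follows from Lemma \ref{frames}. The upper bound in the second is clear.

For the lower bound let $j=k-4$. The block begins with $W_{j+3}=W_jW_{j-1}W_jW_jW_{j-1}$. In the basis $Z_j$, the three copies of $W_j$ are preceded by the matrices $1$, $VU$ and $UVU$, with $(U,V)\in\mathcal P$. Suppose that $\ell v=\ell VUv=\ell UVUv=0$ for a row $\ell\ne0$ and a column $v\ne0$. Then the line through $v$ is invariant under $VU$ and $U$, which is impossible. By compactness,
$$
|\ell v|^p+|\ell VUv|^p+|\ell UVUv|^p\ge c|\ell|^p|v|^p
$$
for all $\ell$ and $v$. We apply this to $\ell_nZ_j$ and $Z_j^{-1}Z_kv$, and sum over $n\le q_j$.
\end{proof}

In particular, every non-zero solution has inverse participation ratio $\asymp I_k$ on every $k$-block. Its \emph{masses} $\sum_\beta|\psi|^2$ on adjacent $k$-blocks are comparable. We now show that they cannot be nearly equal.

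\begin{Lem}\label{uneven}
There is $m\ge2$ with the following property. For every $i\ge4$ and every non-zero real solution on the word $W_{i+m-1}$, two of the long $i$-blocks of this word have masses with ratio at least $1+1/m$.
\end{Lem}

\begin{proof}
The mass of a long $i$-block with data $Z_iv$ is $Q(v)/\eta_i$, where $Q$ is a quadratic form with $c|v|^2\le Q(v)\le|v|^2$. If the lemma fails for every $m$, we pass to a limit. We obtain $(U,V)\in\mathcal P$, a positive definite form $Q$ and a unit vector $v$ with the following property. Follow the orbit of $v$ along $W_\infty$, applying $U$ for each letter $A$ and $V$ for each letter $B$. Then $Q$ takes the same value at the start of every letter $A$.

Let $\hat M_n$ be the corresponding product over $W_n$. Let $\mathcal X_n$ be the set of orbit vectors at the starts of the long $n$-blocks. Then $Q$ is constant on $\mathcal X_0$, and
$$
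\mathcal X_{n+1}\subset\mathcal X_n,\qquad\hat M_{n+1}\mathcal X_{n+1}\subset\mathcal X_n .
$$
The linear spans of $\{xx^\top:x\in\mathcal X_n\}$ decrease, so they equal a fixed space $\mathcal V$ for large $n$. For large $n$, the map $Y\mapsto\hat M_nY\hat M_n^\top$ therefore sends $\mathcal V$ onto itself. It also preserves on $\mathcal V$ the linear functional $xx^\top\mapsto Q(x)$.

Now $\hat M_n$ and $\hat M_{n+1}$ generate the same group as $U$ and $V$. So $Q$ is constant on the orbit of any $x\in\mathcal X_n$ under this group. But the group contains $\diag(\kappa,\kappa^{-1})$, under which no non-zero vector has a bounded two-sided orbit.
\end{proof}

\begin{Lem}\label{growth}
For $4\le j\le k$,
$$
\text{\rm(a)}\ \ \eta_kq_k\le C\eta_jq_j,\qquad
\text{\rm(b)}\ \ I_kq_k\ge c\,e^{\varepsilon(k-j)}I_jq_j,\qquad
\text{\rm(c)}\ \ I_k\le Ce^{-\varepsilon(k-j)}I_j .
$$
\end{Lem}

\begin{proof}
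Split $W_k$ into $j$-blocks $\beta$, and let $u_\beta$ be the word that precedes $\beta$. Lemma \ref{elliptic}, applied to the two columns of $Z_k$, gives
\begin{equation}\label{mult}
S_k(p)\asymp S_j(p)\sum_\beta\|Z_j^{-1}M(u_\beta)Z_k\|^p .
\end{equation}
These matrices have determinant one, hence norm at least one. Their number is $\asymp q_k/q_j$. This proves (a).

Next take a non-zero real solution on $W_k$. Let $\pi(\beta)$ be the fraction of its mass in $\beta$, and let $\pi_0(\beta)=|\beta|/q_k$. By Lemma \ref{elliptic},
$$
I_k\asymp I_j\sum_\beta\pi(\beta)^2 .
$$
An $(i+2)$-block consists of two or three $i$-blocks of comparable masses, so each of them carries at most a fraction $1-c$ of its mass. Hence $\max_\beta\pi(\beta)\le Ce^{-\varepsilon(k-j)}$, which gives (c).

By Jensen's inequality,
$$
\frac{I_kq_k}{I_jq_j}\asymp\sum_\beta\frac{\pi(\beta)^2}{\pi_0(\beta)}\ge\exp\sum_\beta\pi(\beta)\log\frac{\pi(\beta)}{\pi_0(\beta)}.
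$$
We compute this relative entropy by the chain rule, along the nested partitions of levels $k,k-m,k-2m,\dots$ Inside any $(i+m)$-block, the conditional weights of $\pi_0$ on the $i$-blocks are bounded below, and they are equal on the long ones. By Lemma \ref{uneven}, the conditional laws of $\pi$ and $\pi_0$ are therefore at distance at least $c$ in total variation. By Pinsker's inequality, each of the $\lfloor(k-j)/m\rfloor$ steps contributes at least a fixed positive amount. This proves (b).
\end{proof}

We turn to the Sobolev inequality at scale $k$ and to its sharpness.

\begin{Lem}\label{sobolev}
Let $k\ge4$.
\begin{enumerate}
\item[(i)] If $x$ is the $n$-th site of a $k$-block $\beta$, then every sequence $\phi$ satisfies
$$
|\phi(x)|^2\le C\eta_k|\ell_nZ_k|^2\sum_{y\in\beta}\Big(|\phi(y)|^2+\eta_k^{-2}|(h\phi)(y)|^2\Big).
$$
\item[(ii)] Any three consecutive $k$-blocks support a real unit vector $\phi$ with $\|h\phi\|\le C\eta_k$ and $\|\phi\|_4^4\ge cI_k$.
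\end{enumerate}
\end{Lem}

\begin{proof}
Let $f=h\phi$. Let $P_n$ be the transfer matrix over the first $n-1$ sites of $\beta$, and write $\Phi(x)=P_nZ_kv_n$, so that $\phi(x)=\ell_nZ_kv_n$. The second row of $P_{n+1}$ is $a_x\ell_n$. Thus (\ref{transfer}) becomes
\begin{equation}\label{variation}
v_{n+1}=v_n+f(x)\,(\ell_nZ_k)^\perp,\qquad\text{where }(y_1,y_2)^\perp=(y_2,-y_1)^\top .
\end{equation}
By Cauchy--Schwarz, $|v_n-v_1|^2\le\eta_k^{-1}\sum_\beta|f|^2$. Lemma \ref{elliptic} then gives
$$
c\,\eta_k^{-1}|v_1|^2\le\sum_{n\le|\beta|}|\ell_nZ_kv_1|^2\le2\sum_\beta|\phi|^2+2\eta_k^{-2}\sum_\beta|f|^2 .
$$
These two bounds prove (i).

By Lemma \ref{elliptic} again, the Gram matrix of the vectors $(\ell_nZ_k)^\perp$ over a block is at least $c/\eta_k$. So in (\ref{variation}) any increment $v$ across a block is produced by some $f$ with $\|f\|^2\le C\eta_k|v|^2$. Start with zero data. Choose $f$ on the first block so as to reach data $Z_kv$ with $|v|=1$. Take $f=0$ on the second block, and choose $f$ on the third so as to return to zero data. All the $v_n$ are bounded. The resulting $\phi$ is supported in the three blocks and satisfies
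$$
\|\phi\|_2^2\asymp\eta_k^{-1},\qquad\|\phi\|_4^4\ge cS_k(4),\qquad\|h\phi\|^2\le C\eta_k .
$$
Normalizing it gives (ii).
\end{proof}

For small $\eta>0$, let $k(\eta)$ be the least $k\ge4$ with $\eta_k\le\eta$. By Lemmas \ref{elliptic} and \ref{growth}(a), we have $\eta_{k(\eta)}\asymp\eta$ and $k(\eta)\asymp\log(1/\eta)$.

\begin{Lem}\label{scales}
For small $\eta$ and $k=k(\eta)$,
$$
\iota(\Pi_\eta)^2\le CI_k,\qquad L(\eta)\asymp q_k,\qquad I(L(\eta))\asymp I_k .
$$
\end{Lem}

\begin{proof}
By duality, $\iota(\Pi_\eta)^2$ is the supremum of $\sum_x|\Gamma(x,x)|^2$ over operators $\Gamma=\Pi_\eta\Gamma\Pi_\eta$ with $\|\Gamma\|_{HS}=1$. Put $\tilde h=h/\eta_k$, so that $\|\tilde h\Pi_\eta\|\le C$. We apply Lemma \ref{sobolev}(i) in each variable of $\Gamma(x,x')$ and sum over $x=x'\in\beta$:
$$
\sum_{x\in\beta}|\Gamma(x,x)|^2\le CI_k\sum_{r,r'\in\{0,1\}}\ \sum_{y,y'\in\beta}\big|(\tilde h^r\Gamma\tilde h^{r'})(y,y')\big|^2 .
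$$
Summing over $\beta$ gives the first bound.

Next, $\Pi_\eta(x,x)$ is the supremum of $|\phi(x)|^2$ over unit vectors in the range of $\Pi_\eta$. So Lemma \ref{sobolev}(i) gives $\sum_{x\in\beta}\Pi_\eta(x,x)\le C$ for each $k$-block. Averaging over $x$, we get $\nu([\mu-\eta,\mu+\eta])\le C/q_k$.

Conversely, by Lemma \ref{growth}(a) there is a fixed $m'$ such that the vectors of Lemma \ref{sobolev}(ii) at level $k+m'$ satisfy $\|h\phi\|\le\eta/2$. Then $\langle\phi,\Pi_\eta\phi\rangle\ge3/4$. So the sum of $\Pi_\eta(x,x)$ over any three consecutive $(k+m')$-blocks is at least $3/4$, and $\nu([\mu-\eta,\mu+\eta])\ge c/q_k$.

Finally, an interval of length $\asymp q_k$ contains a block of a level $j$ with $|k-j|\le C$, and it is covered by a bounded number of consecutive $j$-blocks. Lemma \ref{elliptic} gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For small $T$ put $k=k(T)$ and
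$$
X(T)=\frac{I(L(T))}T\asymp\frac{I_k}{\eta_k}.
$$
Parts (a) and (b) of Lemma \ref{growth} give
\begin{equation}\label{geometric}
\frac{I_k}{\eta_k}\ge c\,e^{\varepsilon(k-j)}\frac{I_j}{\eta_j}\qquad(4\le j\le k).
\end{equation}
By Proposition \ref{criterion}(i) and Lemma \ref{sobolev}(ii), the normal state is unstable if $gX(T)\ge C$.

Each level $j$ equals $k(2^iT)$ for a bounded number of indices $i$. So Lemma \ref{scales} and (\ref{geometric}) give
$$
\sum_{i\ge0}\frac{\iota(\Pi_{2^iT})^2}{2^iT}\le C+C\sum_{j=4}^k\frac{I_j}{\eta_j}\le CX(T).
$$
By Proposition \ref{criterion}(ii), the normal state is stable if $gX(T)\le c$.

We have $X(2T)\asymp X(T)$. By (\ref{geometric}) and Lemma \ref{growth}(c), after decreasing $\varepsilon$,
$$
X(T')\ge c\,(T/T')^{\varepsilon}X(T)\quad(T'\le T),\qquad cT^{-\varepsilon}\le X(T)\le CT^{\varepsilon-1}.
$$
Since $T_c\le20g$, it follows that $T_c>0$ and $gX(T_c)\asymp1$ for small $g$. It also follows that the normal state is unstable for $T\le cT_c$, and that $g^C\le T_c\le g^{1+c}$.

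It remains to compare with $T_u$. A dyadic decomposition and Lemma \ref{scales} give
\begin{equation}\label{chi}
\frac c{q_k\eta_k}\le\chi(T)\le C\sum_{j=4}^k\frac1{q_j\eta_j}.
\end{equation}
By Lemma \ref{growth}(a) the right side is at most $Ck/(q_k\eta_k)$. By Lemma \ref{growth}(b), therefore, $X(T)\ge cT^{-2\varepsilon'}\chi(T)$ for some $\varepsilon'>0$.

Suppose $T_u>0$. Since $\chi(T)\le1/(4T)$, we have $T_u\le g/4$. Let $T=T_u^{1/(1+\varepsilon')}$. The function $T\chi(T)$ is increasing, so $g\chi(T)\ge T_u/T=T^{\varepsilon'}$. Hence $gX(T)\ge cT^{-\varepsilon'}$, which is large for small $g$. Thus $T_c\ge T$.
\end{proof}

\begin{req}\label{uniform}
In the diagonal model, all constants of this section can be chosen uniformly for $\lambda$ in a compact subset of $(0,\infty)$. Indeed the trace bound is $2+\lambda$, and in the compactness arguments one can let $\kappa$ vary in a compact subset of $(1,\infty)$.
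\end{req}

\section{The exponent at almost every filling}

We now consider the diagonal model. The triples $\xi_j=\frac12(\tr M_{j+1},\tr M_j,\tr M_{j-1})$ form the forward orbit of $\xi_{-1}=(\frac{\mu-\lambda}2,\frac\mu2,1)$ under the trace map $(x,y,z)\mapsto(2xy-z,x,y)$. We recall what is known about this orbit and about $\nu$.

\begin{Prop}\label{known}
Let $\lambda>0$.
\begin{enumerate}
\item[(i)] For $\nu$-almost every $\mu$, the sequence $(\xi_j)$ equidistributes with respect to a fixed measure $\mathbf m_\lambda$, the measure of maximal entropy of the trace map on its invariant surface.
\item[(ii)] The measure $\nu$ is exact-dimensional, and $0<\delta<\dim_H\Sigma<1$. The set $\Sigma$ is a dynamically defined Cantor set.
\item[(iii)] The function $\delta(\lambda)$ is continuous and tends to $1$ as $\lambda\to0$. We have $\dim_H\Sigma\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{Prop}

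For (i), the measure $\nu$ is the projection along stable manifolds of $\mathbf m_\lambda$, restricted to a Markov rectangle and normalized. This is proved in \cite{DG} and extended to all $\lambda$ in \cite[Theorem 1.5 and Section 4]{DGY}. Since $\mathbf m_\lambda$ is ergodic and equidistribution is a property of stable manifolds, (i) follows. Part (ii) is in \cite{DGY}. The three statements of (iii) are in \cite{Pol}, \cite{DG} and \cite{DEGT}.

\begin{proof}[Proof of Theorem \ref{typical}]
Fix $p\in\{2,4\}$ and $m\ge1$, and take $k=j+m$ in (\ref{mult}). The matrix $Z_j^{-1}Z_{j+m}$ is the positive diagonal matrix that balances the pair obtained from the $j$-th balanced pair by $m$ steps of the recursion. So the logarithm of the sum in (\ref{mult}) is a continuous function $f_m$ of the $j$-th balanced pair, and this function does not depend on $j$ or $\mu$.

Two pairs of $\mathcal P$ with the same traces $\tr U$, $\tr V$, $\tr UV$ are conjugate, since they are irreducible. The conjugating matrix permutes the eigenlines of the commutator. Because both pairs are balanced, it is a multiple of an orthogonal matrix. Hence $f_m$ depends only on the traces. As $\mathcal P$ is compact, $f_m$ is a continuous function of them, and we extend it to a bounded continuous function on $\R^3$. Thus
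$$
\big|\log S_{j+m}(p)-\log S_j(p)-f_m(\xi_j)\big|\le C,
$$
with $C$ independent of $j\ge4$ and $m$.

Sum this over $4\le j<k$ and use $S_{k+1}(p)\asymp S_k(p)$. For $\mu$ as in Proposition \ref{known}(i), we get
$$
\limsup_{k\to\infty}\Big|\frac{\log S_k(p)}k-\frac1m\int f_m\,d\mathbf m_\lambda\Big|\le\frac Cm .
$$
Letting $m\to\infty$, we see that $k^{-1}\log S_k(p)$ has a limit $\alpha_p$ which does not depend on $\mu$.

Let $\alpha_0=\lim k^{-1}\log q_k$ and $D=(2\alpha_2-\alpha_4)/\alpha_0$. Then $I_k=q_k^{-D+o(1)}$, and hence $I(L)=L^{-D+o(1)}$. Lemma \ref{growth} gives
\begin{equation}\label{Dbounds}
c\le D\le1-c .
\end{equation}
By Lemma \ref{scales}, $\delta=\alpha_0/\alpha_2$ and $L(T)=T^{-\delta+o(1)}$. So $X(T)=T^{\delta D-1+o(1)}$. Since $\delta<1$, (\ref{chi}) gives $\chi(T)=T^{\delta-1+o(1)}$. The relations $gX(T_c)\asymp1$ and $g\chi(T_u)=1$ finish the proof.
\end{proof}

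\section{An explicit example}

At $\mu=0$ the solutions of the off-diagonal model are known explicitly \cite{KST}. Their moments were computed in \cite{MJKMP}, and we include the short computation for completeness.

\begin{proof}[Proof of Theorem \ref{explicit}]
At $\mu=0$ we have $M(A)^2=M(B)^2=-1$. The recursion then gives $M_5=\pm M_{-1}$ and $M_6=\pm M_0$. Hence $0\in\Sigma$, and the matrices $Z_k$ are periodic in $k$. By Lemma \ref{elliptic},
$$
S_k(p)\asymp\sum_{n\le q_k}|\psi(n)|^p,
$$
where $\psi$ is the solution on $W_\infty$ with data $(1,0)^\top$. This solution vanishes at even sites and satisfies $|\psi(n+2)|=(a_n/a_{n+1})|\psi(n)|$. So crossing the pairs of letters $AB$, $BA$, $AA$ multiplies $|\psi|^p$ by $y$, $y^{-1}$, $1$ respectively, where $y=t^{-p}$.

Let $\sigma$ be the cube of the substitution $A\mapsto AB$, $B\mapsto A$. Then $W_{3r+1}=\sigma^r(AB)$, and
\begin{gather*}
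\sigma(AB)=AB\,AA\,BA\,BA,\qquad\sigma(BA)=AB\,AA\,BA\,AB,\\
\sigma(AA)=AB\,AA\,BA\,BA\,AB .
\end{gather*}
By induction, crossing $\sigma^r(AB)$, $\sigma^r(BA)$, $\sigma^r(AA)$ multiplies $|\psi|^p$ by $y_r$, $y_r^{-1}$, $1$, where $y_r=y^{(-1)^r}$.

Let $F_r(u)$ be the sum of $|\psi|^p$ over $\sigma^r(u)$, starting from the value $1$. Then $F_0=1$ on the three pairs. The formulas for $\sigma$ show by induction that $F_r(AB)=F_r(BA)$ and
$$
\binom{F_{r+1}(AB)}{F_{r+1}(AA)}=\begin{pmatrix}2+y_r&y_r\\2+y_r+y_r^{-1}&y_r\end{pmatrix}\binom{F_r(AB)}{F_r(AA)}.
$$
The product of two consecutive matrices is positive, with determinant $1$ and trace $(2+y+y^{-1})^2+2$. Its largest eigenvalue is therefore $\Lambda_p^2$, where
$$
\Lambda_p-\Lambda_p^{-1}=2+y+y^{-1}=(t^{p/2}+t^{-p/2})^2 .
$$
Thus $S_k(p)\asymp\Lambda_p^{k/3}$, and $X(T)\asymp S_k(4)/S_k(2)\asymp T^{-\gamma}$ with $\gamma=\log\Lambda_4/\log\Lambda_2-1$.

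Also $q_k\asymp(2+\sqrt5)^{k/3}$, and $\Lambda_2>2+\sqrt5=e^{\arsinh2}$. So the sum in (\ref{chi}) is geometric, and $\chi(T)\asymp T^{-\gamma_u}$.
\end{proof}

\section{Quasicrystals in higher dimensions}

The lower bound comes from products of one-dimensional test functions. For the upper bound we need three properties of $\iota$.

\begin{Lem}\label{iota}
On real orthogonal projections, $\iota$ is monotone, multiplicative under tensor products, and subadditive on finite orthogonal sums.
\end{Lem}

\begin{proof}
Monotonicity follows from the definition of $\iota$. Multiplicativity follows from its expression as a matrix norm. By Cauchy--Schwarz,
$$
\|\Pi\Delta\Pi'\|_{HS}^2\le\sum_{x,y}|\Delta(x)\Delta(y)|\,|\Pi(x,y)\Pi'(x,y)|\le\iota(\Pi)\iota(\Pi')\|\Delta\|_2^2 .
$$
Summing over all pairs of terms of an orthogonal sum gives subadditivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
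Call $E\in\Sigma^d$ \emph{typical} if each coordinate satisfies the conclusions of Section 4. Then $\nu^{\otimes d}$-almost every $E$ is typical. In this proof, constants may depend on $d$, $s$, $E$ and $\epsilon$.

(i) Let $\mu=s\cdot E$ with $E$ typical. Let $\phi$ be the tensor product of the vectors of Lemma \ref{sobolev}(ii), taken at the energies $E_j$ and at the scale $T$. Then
$$
\|(H_s-\mu)\phi\|\le CT,\qquad\|\phi\|_4^4\ge T^{d\delta D+o(1)} .
$$
Both bounds now follow from Proposition \ref{criterion}.

(ii) Put $\sigma=\dim_H\Sigma$ and $\zeta=d\delta D/2$. Since $\delta D<\sigma\le2/(3d)$, we have $\zeta<1/3\le1-d\sigma$, and $\gamma_d=1-2\zeta>0$. Fix a typical $E$ and $\epsilon>0$.

For a cube $J\subset\R^d$, let $\Pi^J$ be the joint spectral projection of $H^{(1)},\dots,H^{(d)}$ on $J$. By Lemmas \ref{scales} and \ref{iota}, any cube contained in the ball of radius $r$ around $E$ satisfies
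$$
\iota(\Pi^J)\le Cr^{\zeta-\epsilon}.
$$
Let $\eta=2^{-n}$, and consider the half-open grid cubes of side $\eta$ that meet $\Sigma^d$. A dynamically defined Cantor set is Ahlfors regular (see \cite[Chapter 4]{PT}). So for $r\ge\eta$, at most $C(r/\eta)^{d\sigma}$ of these cubes lie within distance $r$ of $E$.

By Lemma \ref{iota}, $\iota\big(1_{[-\eta,\eta]}(H_s-s\cdot E)\big)$ is at most the sum $N_\eta(s,E)$ of $\iota(\Pi^J)$ over the cubes that meet the slab $\{E':|s\cdot(E'-E)|\le\eta\}$. Let $s$ range over a bounded set $\mathcal S$. A cube at distance $\asymp r\ge\eta$ from $E$ meets the slab only for a set of $s\in\mathcal S$ of measure at most $C\eta/r$. The number of cubes at distance less than $\eta$ is bounded. Summing over dyadic $r\ge\eta$, we obtain
$$
\int_{\mathcal S}N_\eta(s,E)\,ds\le C\sum_r\Big(\frac\eta r\Big)^{1-d\sigma}r^{\zeta-\epsilon}\le C\eta^{\zeta-\epsilon}.
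$$
By the Markov inequality and the Borel--Cantelli lemma, for almost every $s$ we have $N_\eta(s,E)\le\eta^{\zeta-2\epsilon}$ for all small dyadic $\eta$. By Fubini's theorem, for almost every $s$ this holds for $\nu^{\otimes d}$-almost every $E$ and every rational $\epsilon>0$. For $\mu=s\cdot E$, the sum in Proposition \ref{criterion}(ii) is then at most $T^{-\gamma_d+o(1)}$. Together with (i), this proves (ii).

(iii) By Proposition \ref{known}, the number $\lambda_*=\inf\{\lambda:\delta(\lambda)\le1/d\}$ is positive and finite, and $\delta(\lambda_*)=1/d$. By Remark \ref{uniform}, the bound (\ref{Dbounds}) holds uniformly near $\lambda_*$. So $d\delta D<1<d\delta$ for all $\lambda<\lambda_*$ close enough to $\lambda_*$.

For such $\lambda$, the measure $\nu^{\otimes d}$ has exact dimension $d\delta>1$. It is thus a countable sum of measures of finite $1$-energy. By the projection theorem \cite[Theorem 9.7]{Mat}, $\nu_s$ is absolutely continuous for almost every $s$. (Absolute continuity for square Fibonacci operators was first obtained in \cite{DGS}, by varying the couplings.)

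For $\nu_s$-almost every $\mu$ we then have
$$
\frac{\nu_s([\mu-\eta,\mu+\eta])}{2\eta}\to\rho_s(\mu)\in(0,\infty)\qquad(\eta\to0).
$$
An integration by parts gives $\chi(T)=(\rho_s(\mu)+o(1))\log(1/T)$. This is the formula for $T_u$. The bound on $T_c$ is (i).
\end{proof}

\end{document}
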